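\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\numberwithin{equation}{section}

\title[A two-sided Higman embedding theorem]{A Higman embedding theorem for two-sided homological finiteness properties of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higman embedding theorem, homological finiteness property, bi-$\FP_\infty$, finite derivation type, word problem, congruence-free monoid, idempotent semiring}

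\begin{document}

\begin{abstract}
A monoid presented by a finite complete rewriting system is of type bi-$\FP_\infty$ and has finite derivation type. We determine the finitely generated submonoids of monoids with these properties. Specifically, a finitely generated monoid embeds in a finitely presented monoid of type bi-$\FP_\infty$ with finite derivation type if and only if it is recursively presented, and the embedding can be chosen to preserve decidability of the word problem. We also prove that every countable monoid embeds in a finitely generated congruence-free monoid of type bi-$\FP_\infty$. Both results are deduced from a general theorem about additively idempotent semirings containing a solution of the Leavitt relations. If such a semiring is finitely generated then its multiplicative monoid is of type bi-$\FP_\infty$, and if it is finitely presented then this monoid is finitely presented and has finite derivation type.
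\end{abstract}

\maketitle

\section{Introduction}

Since Markov and Post found finitely presented monoids with undecidable word problem, it has been clear that a finite presentation can conceal an arbitrary computation. The definitive form of this observation is Higman's theorem~\cite{Higman} that a finitely generated group embeds in a finitely presented group precisely when it is recursively presented. Murskii~\cite{Murskii} proved the same statement for semigroups, and Birget~\cite{Birget} showed that the embedding can be made to respect the complexity of the word problem.

The most widely used way of solving the word problem in a given monoid is to find a finite complete rewriting system for it. Squier~\cite{Squier} discovered that there are homological obstructions to doing so, even when the word problem is decidable. The two strongest of the standard necessary conditions that grew out of his work are finite derivation type, abbreviated FDT~\cite{SOK}, and the property bi-$\FP_\infty$~\cite{Kobayashi}. Between them they imply finite presentability, finite homological type, and the one-sided properties left- and right-$\FP_\infty$; see~\cite{KobayashiOtto} and~\cite[Figure~1]{GS3}.

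These conditions are at the centre of a programme of Gray and Steinberg~\cite{GS1,GS2,GS3}, which is motivated by the word problem for one-relator monoids. In~\cite{GS3} they prove that a finitely presented special monoid is of type bi-$\FP_n$ whenever its group of units is of type $\FP_n$. They stress there that the two-sided conditions are much more demanding than the one-sided ones. For instance, adjoining a zero turns any monoid into one of type left- and right-$\FP_\infty$, whereas it has no effect on the property bi-$\FP_n$.

This raises the question of how much the two-sided conditions really restrict a monoid, and in particular which monoids can occur inside one that satisfies them. The question is also the natural first step towards an old problem, arising from work of Bauer~\cite{Bauer} (see also~\cite{OttoKobayashi}), on the scope of the rewriting method: does every finitely generated monoid with decidable word problem \emph{embed} in a monoid with a finite complete rewriting system? Squier's method would give a negative answer if one could find a monoid with decidable word problem whose homological defects persist in every larger monoid.

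For groups, Leary~\cite{Leary} proved that every countable group embeds in a group of type $\FP_2$. Recent preprints of OpenAI show that every finitely generated recursively presented group embeds in a group of type $\mathrm{F}_\infty$~\cite{OAIuniversal}, which may be taken to be simple if the word problem is decidable~\cite{OAIsimple}. These results do not apply to monoids that fail to embed in groups. For general monoids we know of no earlier embedding theorem reaching even bi-$\FP_3$ or FDT. Our first main result settles the question in all dimensions.

\begin{theorema}
Let $M$ be a finitely generated monoid.
\begin{enumerate}
\item[(i)] The monoid $M$ embeds in a finitely presented monoid $S$ of type bi-$\FP_\infty$ with finite derivation type if and only if $M$ is recursively presented.
\item[(ii)] If $M$ has decidable word problem then $S$ can be chosen to have decidable word problem.
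\end{enumerate}
\end{theorema}

Here, and throughout, embeddings of monoids preserve the identity. In part (i) a single monoid $S$ serves for all $M$; see Corollary~\ref{cor:universal}. Part (ii) shows that none of the finiteness conditions listed above can be used to give a negative answer to Bauer's problem. If finite presentability is not required then there is no restriction on $M$ beyond countability, even if we ask for the larger monoid to have no proper nontrivial quotient.

\begin{theoremb}
Every countable monoid embeds in a finitely generated congruence-free monoid of type bi-$\FP_\infty$.
\end{theoremb}

Both theorems come from a new source of monoids of type bi-$\FP_\infty$. A semiring $(S,\vee,\cdot,0,1)$ is \emph{idempotent} if $x\vee x=x$ for all $x\in S$. We call $S$ a \emph{Leavitt semiring} if it has elements $p_0,p_1,q_0,q_1$ such that
\begin{equation}\label{eq:leavitt}
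q_0p_0=q_1p_1=1,\qquad q_0p_1=q_1p_0=0,\qquad p_0q_0\vee p_1q_1=1.
\end{equation}

\begin{theoremc}
Let $S$ be an idempotent Leavitt semiring.
\begin{enumerate}
\item[(i)] If $S$ is finitely generated as a semiring, then its multiplicative monoid is finitely generated and of type bi-$\FP_\infty$.
\item[(ii)] If $S$ is finitely presented as a semiring, then its multiplicative monoid is finitely presented and has finite derivation type.
\end{enumerate}
\end{theoremc}

The idea of the proof is as follows. The relations~\eqref{eq:leavitt} allow $x\vee y$ to be written using only multiplication and two endomorphisms of the multiplicative monoid. The operation $\vee$ therefore induces an operation on resolutions, and on derivations, which obeys the semilattice laws up to a finitely generated error. Now the homotopy groups of a topological semilattice are trivial; see Taylor~\cite{Taylor}. We show that the argument for this fact tolerates the error, so that in each dimension the cycles are generated by the error terms alone.

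Besides Taylor's argument we borrow two other ideas. Splitting a diagonal class by the K\"unneth formula is the device used to prove acyclicity by Mather~\cite{Mather} and by Baumslag, Dyer and Heller~\cite{BDH}. Obtaining finite presentations from an endomorphism that is conjugate to its square is familiar from the work of Freyd and Heller~\cite{FreydHeller} on Thompson's group $F$. The relations~\eqref{eq:leavitt} are due to Leavitt~\cite{Leavitt}, and were studied over semirings in~\cite{KNZ}. The monoids we construct are relatives of Birget's monoid versions of the Thompson groups~\cite{BirgetThompson}. We make no use of the embedding theorems for groups.

The paper is organised as follows. Section~\ref{sec:prel} contains the background that we need. In Section~\ref{sec:leavitt} we express the addition of a Leavitt semiring in multiplicative terms. Theorem~C is proved in Sections~\ref{sec:fp}--\ref{sec:fdt}, which treat in turn generators and relations, the property bi-$\FP_\infty$, and finite derivation type. Theorems~A and~B are deduced in Section~\ref{sec:main}. In Section~\ref{sec:other} we return to complete rewriting systems and state what is left open.

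\section{Preliminaries}\label{sec:prel}

\subsection*{Presentations and embeddings}
We write $X^*$ for the free monoid on $X$. A semigroup or monoid is \emph{recursively presented} if it has a recursively enumerable set of defining relations. A nontrivial monoid is \emph{congruence-free} if its only congruences are equality and the universal relation. In a semiring, addition is commutative with identity $0$, multiplication has identity $1$ and distributes over addition on both sides, and $0x=0=x0$. Idempotence is equivalent to the single relation $1\vee1=1$. We shall quote the following results.

\begin{theorem}[Murskii~\cite{Murskii}, Birget~\cite{Birget}]\label{thm:murskii}
Every finitely generated recursively presented semigroup $M$ embeds in a finitely presented semigroup $T$. If $M$ has decidable word problem then $T$ can be chosen to have decidable word problem.
\end{theorem}

\begin{theorem}[Sierpi\'nski~\cite{Sierpinski}]\label{thm:sierpinski}
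Every countable set of maps from an infinite set to itself is contained in the semigroup generated by two such maps.
\end{theorem}

\subsection*{Finite derivation type}
Let $\lb X\mid R\rb$ be a finite monoid presentation. Its \emph{Squier complex} has vertex set $X^*$. For each relation $r=(u,u')\in R$ and all $w,w'\in X^*$ it has an edge $wrw'$ from $wuw'$ to $wu'w'$, and it has a square for each pair of non-overlapping applications of relations. Let $\G$ be its fundamental groupoid on the set $X^*$. We write $g\circ h$ for the path $g$ followed by the path $h$.

Concatenation of words extends to a product $gh$ of arrows, and makes $\G$ a strict monoidal groupoid. The squares give exactly the \emph{interchange law} $(g\circ g')(h\circ h')=gh\circ g'h'$. Hence a strict monoidal functor $\alpha\colon\G\to\G$ may be defined by choosing a word $\alpha(x)$ for each letter $x$, and an arrow $\alpha(r)\colon\alpha(u)\to\alpha(u')$ for each relation $r=(u,u')$.

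For a set $\B$ of loops, let $\G/\B$ be the strict monoidal groupoid obtained by killing all the loops $wgw'$ with $g\in\B$ and $w,w'\in X^*$. The monoid has \emph{finite derivation type} if there is a finite set $\B$ such that all vertex groups of $\G/\B$ are trivial. This does not depend on the finite presentation~\cite{SOK}.

\subsection*{Homological algebra}
A monoid $N$ is of type \emph{bi-$\FP_\infty$} if the $\Z N$-bimodule $\Z N$ has a resolution by finitely generated free bimodules. Here $\Z N$ is the ordinary monoid ring, so a zero element of $N$ is a basis element like any other.

A bimodule $V$ is \emph{graded} if $V=\bigoplus_{m\in N}V(m)$ as an abelian group, with $xV(m)y\subseteq V(xmy)$ for all $x,m,y\in N$. The elements of $V(m)$ are \emph{homogeneous of weight $m$}. The bimodule $\Z N$ is graded in the obvious way. A \emph{graded free resolution} for $N$ is a resolution $P\to\Z N$ in which each $P_n$ is a graded bimodule with a free basis of homogeneous elements, and all maps preserve weights. Each $P(m)$ is then a resolution of $\Z$ by free abelian groups. By the K\"unneth formula, $P\otimes P=P\otimes_{\Z}P$ is a graded free resolution for $N\times N$, with component $P(m)\otimes P(m')$ in weight $(m,m')$.

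Suppose that $X$ generates $N$. Let $P_0$ be free on one element $v$ of weight $1$, mapping to $1\in\Z N$. Let $P_1$ be free on elements $b_x$ of weight $x$ for $x\in X$, with $\partial b_x=xv-vx$. This is the chain complex of the two-sided Cayley graph of $N$. It is exact at $P_0$, because a word for $y$ gives a path from $xvy$ to $xyv$. Since kernels of weight-preserving maps are graded, any partial graded free resolution can be continued to a full one.

Let $\alpha\colon N\to N'$ be a monoid homomorphism, and let $Q$ and $Q'$ be graded free resolutions for $N$ and $N'$. Call an additive map $f\colon Q\to Q'$ an \emph{$\alpha$-map} if
\[
f(xqy)=\alpha(x)f(q)\alpha(y)\quad\text{and}\quad f(Q(m))\subseteq Q'(\alpha(m))
\]
for all $x,y,m\in N$ and $q\in Q$. A \emph{lift} of $\alpha$ is an $\alpha$-map that is a chain map inducing $\alpha\colon\Z N\to\Z N'$.

\begin{lemma}\label{lem:comparison}
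Every homomorphism $\alpha$ has a lift. If $f$ and $f'$ are lifts of $\alpha$, then $f-f'=\partial h+h\partial$ for some $\alpha$-map $h$ of degree $1$.
\end{lemma}
\begin{proof}
An $\alpha$-map is specified by sending each basis element $b$, of weight $m$ say, to an arbitrary element of $Q'(\alpha(m))$. Proceed by induction on the degree of $b$. The augmented complex $Q'(\alpha(m))$ is exact, so we can choose $f(b)$ in it with boundary $f(\partial b)$, and $h(b)$ in it with boundary $(f-f'-h\partial)(b)$.
\end{proof}

\section{Idempotent Leavitt semirings}\label{sec:leavitt}

Throughout Sections~\ref{sec:leavitt}--\ref{sec:fdt}, $S$ is an idempotent Leavitt semiring. We use the same letter for its multiplicative monoid. Define
\[
x\oplus y=p_0xq_0\vee p_1yq_1,\qquad \lambda(x)=x\oplus1,\qquad\rho(x)=1\oplus x.
\]
By~\eqref{eq:leavitt}, the map $\oplus\colon S\times S\to S$ is a monoid homomorphism, so $\lambda$ and $\rho$ are monoid endomorphisms. We abbreviate $\lambda(\rho(x))$ to $\lambda\rho(x)$, and similarly for other composites. Put
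\[
d=q_0\vee q_1,\qquad e=p_0\vee p_1,\qquad s=p_0q_1\vee p_1q_0.
\]

\begin{lemma}\label{lem:identities}
For all $x,y\in S$ we have
\begin{equation}\label{eq:join}
x\vee y=d\,\lambda(x)\rho(y)\,e.
\end{equation}
Moreover, there are $t,\bar t\in S$ such that the following hold for all $x,y\in S$:
\begin{gather}
\lambda(x)\rho(y)=\rho(y)\lambda(x);\label{I1}\\
xd=d\lambda(x)\rho(x),\quad ex=\lambda(x)\rho(x)e,\quad de=1;\label{I2}\\
s\lambda(x)=\rho(x)s,\quad s\rho(x)=\lambda(x)s,\quad s^2=1,\quad ds=d,\quad se=e;\label{I3}\\
t\,\lambda\lambda(x)=\lambda(x)\,t,\quad t\,\lambda\rho(x)=\rho\lambda(x)\,t,\quad t\,\rho(x)=\rho\rho(x)\,t;\label{I4}\\
t\bar t=\bar tt=1,\quad d\lambda(d)=d\rho(d)t,\quad t\lambda(e)e=\rho(e)e;\label{I5}\\
q_0\lambda(x)=xq_0,\quad d\rho(0)=q_0,\quad q_0e=1,\quad 0x=0=x0.\label{I6}
\end{gather}
\end{lemma}
\begin{proof}
Both sides of~\eqref{I1} equal $x\oplus y$. From~\eqref{eq:leavitt} we obtain
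\[
d(x\oplus y)=xq_0\vee yq_1,\qquad (x\oplus y)e=p_0x\vee p_1y,\qquad s(x\oplus y)=(y\oplus x)s.
\]
Together with $de=1\vee1=1$ and direct multiplication, these give~\eqref{eq:join}, \eqref{I2}, \eqref{I3} and~\eqref{I6}. Next set
\begin{align*}
(a_1,a_2,a_3)&=(p_0p_0,\,p_0p_1,\,p_1), & (a_1',a_2',a_3')&=(q_0q_0,\,q_1q_0,\,q_1),\\
(c_1,c_2,c_3)&=(p_0,\,p_1p_0,\,p_1p_1), & (c_1',c_2',c_3')&=(q_0,\,q_0q_1,\,q_1q_1).
\end{align*}
Then $a_i'a_j=c_i'c_j$ is $1$ if $i=j$ and $0$ otherwise, and
\[
(x_1\oplus x_2)\oplus x_3=\bigvee_i a_ix_ia_i',\qquad x_1\oplus(x_2\oplus x_3)=\bigvee_i c_ix_ic_i'.
\]
Thus $t=\bigvee c_ia_i'$ and $\bar t=\bigvee a_ic_i'$ are mutually inverse, and
\[
t\,((x_1\oplus x_2)\oplus x_3)=(x_1\oplus(x_2\oplus x_3))\,t.
\]
Taking two of the $x_i$ equal to $1$ gives~\eqref{I4}. Finally, \eqref{I5} follows from $d\lambda(d)=\bigvee a_i'$, $d\rho(d)=\bigvee c_i'$, $\lambda(e)e=\bigvee a_i$ and $\rho(e)e=\bigvee c_i$.
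\end{proof}

Conversely, these multiplicative identities imply the semiring axioms.

\begin{lemma}\label{lem:converse}
Let $T$ be a monoid with endomorphisms $\lambda,\rho$ and elements $0,q_0,d,e,s,t,\bar t$ satisfying~\eqref{I1}--\eqref{I6}. Then~\eqref{eq:join} makes $T$ an idempotent semiring.
\end{lemma}
\begin{proof}
Idempotence and commutativity follow from
\begin{align*}
x\vee x&=d\lambda(x)\rho(x)e=xde=x,\\
x\vee y&=ds\lambda(x)\rho(y)e=d\rho(x)\lambda(y)se=d\lambda(y)\rho(x)e=y\vee x.
\end{align*}
For associativity we use~\eqref{I1}, \eqref{I4} and~\eqref{I5}:
\begin{align*}
(x\vee y)\vee z&=d\lambda(d)\,\lambda\lambda(x)\,\lambda\rho(y)\,\lambda(e)\,\rho(z)\,e\\
&=d\rho(d)\,t\,\lambda\lambda(x)\,\lambda\rho(y)\,\rho(z)\,\lambda(e)e\\
&=d\rho(d)\,\lambda(x)\,\rho\lambda(y)\,\rho\rho(z)\,t\,\lambda(e)e\\
&=d\lambda(x)\,\rho(d)\,\rho\lambda(y)\,\rho\rho(z)\,\rho(e)e=x\vee(y\vee z).
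\end{align*}
By~\eqref{I1} and~\eqref{I2}, $z(x\vee y)=d\lambda(zx)\rho(zy)e$ and $(x\vee y)z=d\lambda(xz)\rho(yz)e$, which are the distributive laws. Lastly, $x\vee0=d\rho(0)\lambda(x)e=q_0\lambda(x)e=x$ by~\eqref{I1} and~\eqref{I6}.
\end{proof}

\section{Proving that $S$ is finitely presented as a monoid}\label{sec:fp}

The point in this section is that $\lambda\lambda$ and $\rho$ are both conjugate to $\lambda$. Indeed, \eqref{I3}--\eqref{I5} give
\begin{equation}\label{eq:conj}
\lambda\lambda(x)=\bar t\,\lambda(x)\,t,\qquad \rho(x)=s\lambda(x)s.
\end{equation}
So a single application of $\lambda$ is enough to close a set of generators, or of relations, under both endomorphisms.

\begin{proposition}\label{prop:fg}
If $S$ is finitely generated as a semiring, then it is finitely generated as a monoid.
\end{proposition}
\begin{proof}
Let $Y$ be a finite set of semiring generators containing $0,d,e,s,t,\bar t$, and let $T$ be the submonoid generated by $Y\cup\lambda(Y)$. By~\eqref{eq:conj}, $T$ is closed under $\lambda$, and hence under $\rho$. By~\eqref{eq:join} it is closed under $\vee$. Therefore $T=S$.
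\end{proof}

\begin{theorem}\label{thm:fp}
If $S$ is finitely presented as a semiring, then it is finitely presented as a monoid.
\end{theorem}
\begin{proof}
Fix a finite semiring presentation of $S$ with generating set $Y$. Choose a finite monoid generating set $X$ containing $Y$ and letters for $0,q_0,d,e,s,t,\bar t$. Lift $\lambda$ and $\rho$ to endomorphisms of $X^*$, denoted by the same symbols. Formula~\eqref{eq:join} then defines an operation $\vee$ on words. In this way each semiring term $\tau$ over $Y$ determines a word $\widetilde\tau\in X^*$ with the same value in $S$. Let $R_0$ consist of the following finitely many relations:
\begin{enumerate}
\item the instances of~\eqref{I1}--\eqref{I6} with $x,y\in X$;
\item $\widetilde\sigma=\widetilde\tau$, for each defining relation $\sigma=\tau$ of the semiring $S$;
\item $x=\widetilde{\tau_x}$, for each $x\in X$, where $\tau_x$ is a chosen term over $Y$ with value $x$.
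\end{enumerate}
Let $T=\lb X\mid R_0\cup\lambda(R_0)\rb$. All of these relations hold in $S$, so there is a natural homomorphism $\pi\colon T\to S$.

By induction on length, the relations in (1) imply that~\eqref{eq:conj} holds in $T$ for every word $x\in X^*$. If $(u,u')\in R_0$, then $\lambda(u)=\lambda(u')$ in $T$, and hence also $\lambda\lambda(u)=\lambda\lambda(u')$. Thus $\lambda$ induces an endomorphism of $T$, and by~\eqref{eq:conj} so does $\rho$.

Since~\eqref{I1} holds for generators, it holds throughout $T$. In particular, $x\mapsto\lambda(x)\rho(x)$ is an endomorphism of $T$. Each of the other identities in~\eqref{I2}--\eqref{I6} that involves $x$ has the form $c\alpha(x)=\beta(x)c$, where $c\in T$ and $\alpha,\beta$ are endomorphisms, possibly trivial. Such an identity passes from generators to all of $T$. Hence $T$ is an idempotent semiring by Lemma~\ref{lem:converse}, and $\pi$ is a semiring homomorphism.

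By (2) there is a semiring homomorphism $\iota\colon S\to T$ fixing $Y$, and by (3) it is onto. Since $\pi\iota$ fixes $Y$, it is the identity of $S$. Therefore $\pi$ is an isomorphism.
\end{proof}

\section{Proving that $S$ is of type bi-$\FP_\infty$}\label{sec:bifp}

In this section $+$ denotes addition in $\Z S$-bimodules, which has nothing to do with $\vee$. The following proposition is the main step of the paper. It does not assume that $S$ is finitely presented.

\begin{proposition}\label{prop:step}
Let $P$ be a graded free resolution for $S$, with $P_0$ free on an element $v$ of weight $1$ that maps to $1$. Let $n\geq1$ and suppose that $P_i$ has a finite homogeneous basis, of size $r_i$, for $1\leq i\leq n$. Then $Z=\ker(P_n\to P_{n-1})$ is generated as a bimodule by at most
\[
3r_n+\sum_{i=1}^n r_ir_{n+1-i}
\]
homogeneous elements.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:comparison} we may choose a lift $D\colon P\to P\otimes P$ of the diagonal $S\to S\times S$, and a lift $K\colon P\otimes P\to P$ of $\oplus$. Let $\epsilon\colon P\to\Z$ be the chain map that vanishes in positive degrees and sends each $xvy$ to $1$. Then $D_1=(1\otimes\epsilon)D$ and $D_2=(\epsilon\otimes1)D$ are lifts of the identity of $S$. Define chain maps $P\to P$ by
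\begin{align*}
I(q)&=d\,K(Dq)\,e, & L(q)&=K(D_1q\otimes v),\\
L'(q)&=s\,K(v\otimes D_2q)\,s, & L''(q)&=\rho(d)\,t\,L(Lq)\,\bar t\,\rho(e).
\end{align*}
By~\eqref{I2}, $I$ is a lift of the identity. The map $L$ is a lift of $\lambda$, and so is $L'$ by~\eqref{I3}. By~\eqref{eq:conj}, the map $q\mapsto t\,L(Lq)\,\bar t$ is a lift of $\lambda$. Since $\rho(d)$ and $\rho(e)$ commute with $\lambda(S)$, and $\rho(d)\rho(e)=1$, it follows that $L''$ is a lift of $\lambda$ too.

Lemma~\ref{lem:comparison} gives homotopies $h_0,h_1,h_2$ for the three pairs $(\mathrm{id},I)$, $(L,L')$ and $(L,L'')$. Let $W$ be the sub-bimodule of $P_n$ generated by the elements
\begin{itemize}
\item $\partial h_j(b)$, where $j\in\{0,1,2\}$ and $b$ is a basis element of $P_n$;
\item $\partial K(b\otimes b')$, where $b$ and $b'$ are basis elements of $P_i$ and $P_{n+1-i}$ respectively, with $1\leq i\leq n$.
\end{itemize}
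These are homogeneous elements of $Z$, and their number is as in the statement. We shall show that $W=Z$. Write $\equiv$ for congruence modulo $W$. For $z\in Z$, each $h_j(z)$ lies in the sub-bimodule generated by the elements $h_j(b)$, and so
\begin{equation}\label{eq:homotopies}
z\equiv I(z),\qquad L(z)\equiv L'(z)\equiv L''(z).
\end{equation}

Fix $m\in S$, and for $z\in Z(m)$ define
\[
\theta(z)=d\,\rho(m)\,L(z)\,e.
\]
This is a cycle of weight $d\rho(m)\lambda(m)e=m\vee m=m$. Hence $\theta$ maps $Z(m)$ to itself.

\medskip
\noindent\emph{Claim 1.} We have $z\equiv2\theta(z)$ for all $z\in Z(m)$.

Let $C$ be the complex obtained from $P(m)$ by replacing the terms of degree greater than $n$ by zero. Then $H_0(C)\cong\Z$ is generated by the class of $mv$, the group $H_n(C)=Z(m)$ is free abelian, and all other homology groups vanish. Now $Dz$ is an $n$-cycle of $C\otimes C$. By the K\"unneth formula there are $z_1,z_2\in Z(m)$ and $c\in(C\otimes C)_{n+1}$ with
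\[
Dz=z_1\otimes mv+mv\otimes z_2+\partial c.
\]
Applying $1\otimes\epsilon$ and $\epsilon\otimes1$, and using $n\geq1$ and $C_{n+1}=0$, we find that $z_1=D_1z$ and $z_2=D_2z$. Also $c$ lies in $\bigoplus_{i=1}^nP_i\otimes P_{n+1-i}$, so $K(\partial c)\in W$. Therefore
\[
K(Dz)\equiv\rho(m)\,L(z)+\lambda(m)\,s\,L'(z)\,s.
\]
Multiply by $d$ on the left and by $e$ on the right. By~\eqref{I3} we have $d\lambda(m)s=d\rho(m)$ and $se=e$, whence
\[
I(z)\equiv d\,\rho(m)\,\bigl(L(z)+L'(z)\bigr)\,e.
\]
The claim now follows from~\eqref{eq:homotopies}.

\medskip
\noindent\emph{Claim 2.} We have $\theta(\theta(z))\equiv\theta(z)$ for all $z\in Z(m)$.

Since $L$ is a $\lambda$-map,
\[
\theta(\theta(z))=d\,\rho(m)\,\lambda(d)\,\lambda\rho(m)\;L(Lz)\;\lambda(e)\,e.
\]
By~\eqref{I5}, $\lambda(e)e=\bar t\rho(e)e$. Using~\eqref{I1}, \eqref{I5}, \eqref{I4} and~\eqref{I2} in turn,
\begin{align*}
d\,\rho(m)\,\lambda(d)\,\lambda\rho(m)&=d\rho(d)\,t\,\lambda\rho(m)\,\rho(m)\\
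&=d\,\rho\bigl(d\lambda(m)\rho(m)\bigr)\,t=d\,\rho(m)\,\rho(d)\,t.
\end{align*}
Thus $\theta(\theta(z))=d\rho(m)L''(z)e$, and the claim follows from~\eqref{eq:homotopies}.

\medskip
Applying Claim~1 to the cycle $\theta(z)$, and then Claim~2, gives
\[
\theta(z)\equiv2\theta(\theta(z))\equiv2\theta(z).
\]
So $\theta(z)\equiv0$, and then $z\equiv0$ by Claim~1. Since $Z=\bigoplus_mZ(m)$, we conclude that $Z=W$.
\end{proof}

\begin{theorem}\label{thm:bifp}
Suppose that $S$ is generated as a monoid by $k$ elements, where $1\leq k<\infty$. Then $S$ is of type bi-$\FP_\infty$. More precisely, $\Z S$ has a free bimodule resolution whose term of degree $n$ has rank at most $(16k)^n$.
\end{theorem}
\begin{proof}
Begin with the terms $P_0$ and $P_1$ of Section~\ref{sec:prel}, so that $r_1=k$. Suppose that $P_0,\dots,P_n$ have been constructed. Extend them in any way to a graded free resolution and apply Proposition~\ref{prop:step}. Then discard the extension, and take $P_{n+1}$ to be free on the resulting homogeneous generators of $Z$. Allowing repeated generators, we obtain a resolution with
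\[
r_{n+1}=3r_n+\sum_{i=1}^nr_ir_{n+1-i}\leq4\sum_{i=1}^nr_ir_{n+1-i}.
\]
By induction $r_n\leq4^{n-1}k^n\mathrm{Cat}_{n-1}$, where $\mathrm{Cat}_j\leq4^j$ is the $j$th Catalan number.
\end{proof}

Proposition~\ref{prop:fg} and Theorem~\ref{thm:bifp} prove Theorem~C(i).

\section{Proving that $S$ has finite derivation type}\label{sec:fdt}

Finite derivation type is a homotopical condition, and needs a non-abelian form of the preceding argument. The first lemma is essentially Taylor's~\cite{Taylor}.

\begin{lemma}\label{lem:taylor}
Let $\mathcal H$ be a groupoid with a functor $\vee\colon\mathcal H\times\mathcal H\to\mathcal H$ and natural isomorphisms
\[
x\vee x\cong x,\qquad x\vee y\cong y\vee x,\qquad(x\vee y)\vee z\cong x\vee(y\vee z).
\]
Then every vertex group of $\mathcal H$ is trivial.
\end{lemma}
\begin{proof}
Let $G$ be the vertex group at $w$, and let $i\colon w\vee w\to w$ be the given isomorphism. Define endomorphisms of $G$ by
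\[
\theta_1(g)=i^{-1}\circ(g\vee1_w)\circ i,\qquad\theta_2(g)=i^{-1}\circ(1_w\vee g)\circ i.
\]
Their images commute elementwise, and $\theta_1(g)\circ\theta_2(g)=g$ by naturality. So the two images generate $G$, and each is normal. By the commutativity isomorphism, $\theta_1$ and $\theta_2$ differ by an inner automorphism. Hence the images coincide, $G$ is abelian, and $\theta_1=\theta_2=\theta$, say. In additive notation, $2\theta=\mathrm{id}$.

The loop $(g\vee1_w)\vee1_w$ is conjugate in $\mathcal H$ to $g\vee1_{w\vee w}$ by associativity, and therefore to $g\vee1_w$. Thus $\theta^2=\theta$. It follows that $\theta=2\theta^2=2\theta$, so $\theta=0$ and $G$ is trivial.
\end{proof}

Now suppose that $S$ has a finite monoid presentation $\lb X\mid R\rb$, and let $\G$ be the groupoid of Section~\ref{sec:prel}. Fix words representing $d,e,s,t,\bar t$. Lift $\lambda$ and $\rho$ to strict monoidal endofunctors of $\G$. This is possible because they are endomorphisms of $S$.

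For functors $F,F'\colon\G^k\to\G$, write $F\simeq F'$ if there is a finite set $\B$ of loops such that $F$ and $F'$ become naturally isomorphic as functors into $\G/\B$. This is an equivalence relation, and it is preserved by taking products of functors and by precomposition. Two constant functors are equivalent if their values are words that are equal in $S$. We denote functors by formulae in variables $x,y,z$.

\begin{lemma}\label{lem:natural}
The following hold.
\begin{enumerate}
\item[(i)] Let $\alpha,\beta$ be strict monoidal endofunctors of $\G$ and let $c\in X^*$. If $c\alpha(a)=\beta(a)c$ in $S$ for every $a\in X$, then $c\alpha(x)\simeq\beta(x)c$.
\item[(ii)] $\rho(y)\lambda(x)\simeq\lambda(x)\rho(y)$.
\item[(iii)] There is a strict monoidal endofunctor $\Delta$ of $\G$ with $\Delta(x)\simeq\lambda(x)\rho(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose an arrow $\eta_a\colon c\alpha(a)\to\beta(a)c$ for each letter $a$. For a word $w$, let $\eta_w$ move $c$ across $\alpha(w)$ one letter of $w$ at a time. Then
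\[
\eta_{ww'}=(\eta_w\,\alpha(w'))\circ(\beta(w)\,\eta_{w'}).
\]
Let $\B$ consist of the boundaries of the naturality squares for the arrows $r\in R$. By this formula and the interchange law, the set of arrows whose naturality squares commute in $\G/\B$ is closed under products. It is also closed under composition and inverses, and contains $R$ and the identity arrows. So it contains every arrow.

(ii) Choose arrows $\kappa_{b,a}\colon\rho(b)\lambda(a)\to\lambda(a)\rho(b)$ for $a,b\in X$. Any sequence of blocks $\lambda(a)$ and $\rho(b)$ can be \emph{sorted}, so that the $\lambda$-blocks come first, by applying these arrows to adjacent blocks. Two different swaps that are available at the same moment involve disjoint pairs of blocks, and so commute. By induction on the number of inversions, all ways of sorting a given sequence define the same arrow of $\G$.

For words $u$ and $w$, let $\kappa_{w,u}\colon\rho(w)\lambda(u)\to\lambda(u)\rho(w)$ be the sorting arrow. It can be obtained by moving the blocks $\rho(b)$, one at a time, across the whole of $\lambda(u)$. By the proof of (i), with $c=\rho(b)$ for each $b\in X$, it is therefore natural in $u$ modulo finitely many loops. It can equally be obtained by moving the blocks $\lambda(a)$ across $\rho(w)$, so the same holds for $w$.

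(iii) Put $\Delta(a)=\lambda(a)\rho(a)$ for $a\in X$, and let $\sigma_w\colon\Delta(w)\to\lambda(w)\rho(w)$ be the sorting arrow. For $r=(u,u')\in R$ define
\[
\Delta(r)=\sigma_u\circ(\lambda(r)\rho(r))\circ\sigma_{u'}^{-1},
\]
so that the naturality square of $\sigma$ at $r$ commutes. By uniqueness of sorting,
\[
\sigma_{ww'}=(\sigma_w\sigma_{w'})\circ(\lambda(w)\,\kappa_{w,w'}\,\rho(w')).
\]
Hence, modulo the loops used in (ii), the arrows whose naturality squares commute are closed under products. We conclude as in (i).
\end{proof}

\begin{theorem}\label{thm:fdt}
If $S$ is finitely presented as a monoid, then it has finite derivation type.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:natural}, each identity in~\eqref{I1}--\eqref{I5} holds as an equivalence $\simeq$ of functors. For~\eqref{I2} we combine parts (i) and (iii); for example, $xd\simeq d\Delta(x)\simeq d\lambda(x)\rho(x)$.

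Define a functor $\vee\colon\G^2\to\G$ by~\eqref{eq:join}. Consider the derivations of idempotence, commutativity and associativity in Lemma~\ref{lem:converse}, and that of~\eqref{eq:conj}. They use that $\lambda$ and $\rho$ preserve products, which is strictly true in $\G$. Otherwise they consist of replacing a factor of a product by means of a substitution instance of~\eqref{I1}--\eqref{I5}. They therefore give
\begin{gather}
x\vee x\simeq x,\qquad x\vee y\simeq y\vee x,\qquad(x\vee y)\vee z\simeq x\vee(y\vee z),\label{eq:lax}\\
\lambda\lambda(x)\simeq\bar t\,\lambda(x)\,t,\qquad\rho(x)\simeq s\lambda(x)s.\label{eq:laxconj}
\end{gather}
Let $\B_0$ be a finite set of loops that witnesses all five equivalences, and put $\B=\B_0\cup\lambda(\B_0)$.

For $g\in\B_0$ the loop $\lambda(g)$ is trivial in $\G/\B$. By~\eqref{eq:laxconj}, $\lambda\lambda(g)$ is conjugate there to $\bar t\lambda(g)t$, so it is trivial too. Hence $\lambda$ induces an endofunctor of $\G/\B$. For $g\in\B$ the loop $\rho(g)$ is conjugate to $s\lambda(g)s$, so $\rho$ induces one as well. Thus $\vee$ is defined on $\G/\B$, where by~\eqref{eq:lax} it satisfies the hypotheses of Lemma~\ref{lem:taylor}. So all vertex groups of $\G/\B$ are trivial, and $\B$ is finite.
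\end{proof}

Theorems~\ref{thm:fp} and~\ref{thm:fdt} prove Theorem~C(ii).

\section{Embedding theorems for two-sided finiteness properties}\label{sec:main}

It remains to place a given monoid inside a suitable semiring. For $M=\lb A\mid R\rb$, let $S(M)$ be the idempotent semiring with generators $A\cup\{p_0,p_1,q_0,q_1\}$, subject to $R$, to~\eqref{eq:leavitt}, and to
\[
ap_i=p_ia,\qquad aq_i=q_ia\qquad(a\in A,\ i=0,1).
\]
We shall use the fact that the binary relations on a set form an idempotent semiring under union and composition. Relations are composed from left to right.

\begin{proposition}\label{prop:SM}
Let $M$ be a finitely presented monoid. Then $M$ embeds in $S(M)$, and $S(M)$ is a finitely presented monoid of type bi-$\FP_\infty$ with finite derivation type. If $M$ has decidable word problem then so does $S(M)$.
\end{proposition}
\begin{proof}
The finiteness properties follow from Theorem~C. For a binary word $\alpha=i_1\cdots i_k$ put $p_\alpha=p_{i_1}\cdots p_{i_k}$ and $q_\alpha=q_{i_k}\cdots q_{i_1}$. Using the defining relations, any product of generators can be effectively rewritten as $0$ or as $p_\alpha mq_\beta$ with $m\in M$. Furthermore
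\[
p_\alpha mq_\beta=p_{\alpha0}\,m\,q_{\beta0}\vee p_{\alpha1}\,m\,q_{\beta1}.
\]
So any two semiring terms can be effectively brought to the form
\[
u_\Sigma=\bigvee_{(\alpha,m,\beta)\in\Sigma}p_\alpha mq_\beta,
\]
with $\Sigma$ a finite subset of $\{0,1\}^n\times M\times\{0,1\}^*$, and with the same $n$ for both terms. We claim that for fixed $n$ the element $u_\Sigma$ determines $\Sigma$.

On the set $M\times\{0,1\}^{\N}$, represent $a\in A$ by the map $(x,\xi)\mapsto(xa,\xi)$. Represent $q_i$ by $(x,\xi)\mapsto(x,i\xi)$, and $p_i$ by the converse of this relation. The defining relations of $S(M)$ are satisfied, and $p_\alpha mq_\beta$ is represented by the partial map $(x,\alpha\xi)\mapsto(xm,\beta\xi)$. Fix a sequence $\xi$ that is not eventually periodic, so that $\beta\xi=\beta'\xi$ implies $\beta=\beta'$. If $|\alpha|=n$, then $u_\Sigma$ relates $(1,\alpha\xi)$ to $(m,\beta\xi)$ if and only if $(\alpha,m,\beta)\in\Sigma$. This proves the claim.

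Taking $n=0$ shows that $M$ embeds. The claim also reduces equality in $S(M)$ to finitely many instances of the word problem of $M$.
\end{proof}

Theorem~\ref{thm:murskii} provides embeddings of semigroups, which need not preserve the identity. The next lemma corrects this.

\begin{lemma}\label{lem:unital}
Let $M$ be a monoid that is a subsemigroup of a finitely presented semigroup $T$. Then $M$ embeds, preserving the identity, in a finitely presented monoid $N$. If $T$ has decidable word problem then so does $N$.
\end{lemma}
\begin{proof}
Let $f\in T$ be the identity of $M$. Regard a finite presentation of $T$ as a monoid presentation, and obtain $N$ by adding generators $a,b$ and relations $ab=1$, $ba=f$. Note that $af=a$ and $fb=b$ in $N$. Thus $N$ is presented, over the alphabet $\{a,b\}\cup\{[x]:x\in T\}$, by the rewriting system
\begin{gather*}
[x][y]\to[xy],\quad ab\to1,\quad ba\to[f],\quad a[f]\to a,\quad[f]b\to b,\\
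a[x]\to a[fx]\ \text{ if }fx\neq x,\qquad[x]b\to[xf]b\ \text{ if }xf\neq x.
\end{gather*}
The rules in the first line shorten words, and those in the second can alter a given letter at most twice. So the system is Noetherian.

The overlaps $aba$, $bab$, $ba[x]$, $[x]ba$ and $[x][y][z]$ resolve to $a$, $b$, $[fx]$, $[xf]$ and $[xyz]$ respectively. The overlaps $a[x][y]$, $[x][y]b$ and $a[x]b$ resolve to $a[fxy]$, $[xyf]b$ and $a[fxf]b$, where the bracketed letter is to be omitted if it is $[f]$. Hence the system is complete. It can be applied effectively when $T$ has decidable word problem, and then it solves the word problem of $N$.

The letters $[x]$ are irreducible, so $T$ embeds in $N$. The map $m\mapsto amb$ is a homomorphism from $M$ to $N$ that sends $f$ to $1$. It is injective because $b(amb)a=fmf=m$.
\end{proof}

\begin{theorem}[Theorem A]
A finitely generated monoid $M$ embeds in a finitely presented monoid $S$ of type bi-$\FP_\infty$ with finite derivation type if and only if $M$ is recursively presented. If $M$ has decidable word problem then $S$ can be chosen to have decidable word problem.
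\end{theorem}
\begin{proof}
In a finitely presented monoid one can enumerate all relations among finitely many given elements. So the condition is necessary. Conversely, suppose that $M$ is recursively presented, as it certainly is if its word problem is decidable. By Theorem~\ref{thm:murskii} and Lemma~\ref{lem:unital}, $M$ embeds in a finitely presented monoid $N$, which can be chosen to have decidable word problem if $M$ does. By Proposition~\ref{prop:SM} we may take $S=S(N)$.
\end{proof}

\begin{corollary}\label{cor:universal}
There is a finitely presented monoid of type bi-$\FP_\infty$ with finite derivation type whose finitely generated submonoids are, up to isomorphism, precisely the finitely generated recursively presented monoids.
\end{corollary}
\begin{proof}
Let $M$ be the free product of the monoids defined by an effective list of all finite presentations. It is recursively presented on a countable generating set. The embedding of Evans~\cite{Evans} substitutes an explicit word over two letters for each generator, and so places $M$ in a two-generator recursively presented semigroup. By Theorem~\ref{thm:murskii} and Lemma~\ref{lem:unital}, $M$ embeds in a finitely presented monoid $N$. Then $S(N)$ contains every finitely presented monoid, and the result follows from Proposition~\ref{prop:SM} and Theorem~A.
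\end{proof}

\begin{theorem}[Theorem B]
Every countable monoid $M$ embeds in a finitely generated congruence-free monoid of type bi-$\FP_\infty$.
\end{theorem}
\begin{proof}
The monoid $M$ acts faithfully on the right of the countably infinite set $M\times\N$, so we may regard it as a submonoid of the monoid of all maps $\Z\to\Z$. By Theorem~\ref{thm:sierpinski} it lies in the monoid generated by two maps $f$ and $g$.

Let $\Omega=\Z^{\N}$. For a map $h\colon\Z\to\Z$, let $\widehat h\colon\Omega\to\Omega$ apply $h$ to the first coordinate. For finite sequences $\alpha,\beta$ of integers, let $[\alpha,\beta]$ be the relation $\{(\alpha\xi,\beta\xi):\xi\in\Omega\}$. Write $\varnothing$ for the empty sequence. Let $S$ be the semiring of relations on $\Omega$ generated by the following:
\begin{itemize}
\item the maps $\widehat h$, where $h$ is $f$, $g$ or one of the translations $k\mapsto k\pm1$;
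\item the maps $q_i=\widehat{h_i}$, where $h_i\colon k\mapsto2k+i$, and their converses $p_i$, for $i=0,1$;
\item the relations $[\varnothing,0]$ and $[0,\varnothing]$, which insert and delete an initial coordinate equal to $0$.
\end{itemize}
Then $M$ embeds in $S$ by $m\mapsto\widehat m$, and~\eqref{eq:leavitt} holds. By Theorem~C(i), $S$ is a finitely generated monoid of type bi-$\FP_\infty$. Note that $S$ contains every $[\alpha,\beta]$.

A product of at most $n$ generators is a partial map that inspects only the first $n$ coordinates. So if $|\alpha|=n$, its restriction to $\alpha\Omega$ is either empty or of the form $[\alpha,\beta]$. Now let $u\neq u'$ be elements of $S$. For $n$ large, and for each $\alpha$ of length $n$, there are finite sets $B$ and $B'$ of sequences with
\[
[\varnothing,\alpha]\,u=\bigvee_{\beta\in B}[\varnothing,\beta],\qquad[\varnothing,\alpha]\,u'=\bigvee_{\beta\in B'}[\varnothing,\beta].
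\]
Since $u\neq u'$, we can choose $\alpha$ so that $B\neq B'$. Say $\gamma\in B\setminus B'$.

Take an integer $k$ that occurs in no member of $B\cup B'$. For $\beta\in B\cup B'$, one of $\beta k$ and $\gamma k$ is a prefix of the other only if $\beta=\gamma$. Hence $[\varnothing,\beta k][\gamma k,\varnothing]$ is $1$ when $\beta=\gamma$ and is $0$ otherwise. It follows that
\[
[\varnothing,\alpha k]\,u\,[\gamma k,\varnothing]=1,\qquad[\varnothing,\alpha k]\,u'\,[\gamma k,\varnothing]=0.
\]
So any monoid congruence that identifies $u$ with $u'$ identifies $1$ with $0$, and is universal.
\end{proof}

\section{Complete rewriting systems}\label{sec:other}

We have not shown that $S(M)$ admits a finite complete rewriting system when $M$ has decidable word problem, and Bauer's embedding problem is not settled here. What we have shown is that such an $M$ lies in a monoid which passes the classical tests. That monoid is finitely presented, has decidable word problem and finite derivation type, and is of type bi-$\FP_\infty$. It also passes the natural quantitative test. In the resolutions of Anick~\cite{Anick} and Kobayashi~\cite{Kobayashi}, the basis elements of degree $n$ are indexed by words whose length is at most linear in $n$, so the ranks grow at most exponentially. By Theorem~\ref{thm:bifp} the ranks of our resolution obey a bound of the same kind. A negative solution of Bauer's problem would thus need an invariant of a new kind.

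Nor do our results decide whether one-relator monoids have decidable word problem, or whether they admit finite complete rewriting systems. A positive solution of Bauer's problem would bring these two questions close together, since the first would then be equivalent to asking whether every one-relator monoid embeds in a monoid with such a system.

\end{document}
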